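\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ker}{Ker}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Continuous monoid structures on manifolds]{Continuous monoid structures \\ on Euclidean spaces and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A15; \ Secondary 20M32, 22E15, 57S20}

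\keywords{Topological monoid, Hilbert's fifth problem, Lie group, idempotent, kernel, orbit, algebraic monoid}

\begin{abstract}
We prove that a continuous associative operation with unit on a connected topological manifold either is the multiplication of a Lie group or has an idempotent other than the unit. If the invertible elements are dense and form finitely many components, then the monoid has a completely simple kernel and is homotopy equivalent to a compact Lie subgroup. The only contractible manifolds carrying such a structure are Euclidean spaces. The basic structure theorems for commutative algebraic monoids on affine spaces are extended to this setting. No differentiability is assumed.
\end{abstract}

\maketitle


\section*{Introduction}

A topological monoid is a Hausdorff space $S$ together with a continuous associative operation
$$
S\times S\to S,\quad (a,b)\mapsto ab,
$$
that has a unit $1\in S$. We are mainly interested in the case when $S$ is a connected topological manifold without boundary, for instance $\RR^n$. Lie groups and multiplicative monoids of finite-dimensional real algebras are of this kind, and so is every polynomial monoid structure on a real or complex affine space. If all elements of $S$ are invertible, then $S$ is a Lie group by the solution of Hilbert's fifth problem~\cite{MZ}. Our aim is to describe what happens when some elements are not invertible.

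For polynomial operations the answer belongs to the theory of algebraic monoids~\cite{Bri,Pu}. An algebraic monoid with only one idempotent is a group. Every algebraic monoid has a kernel, that is, a smallest ideal, and every element has a power lying in a subgroup~\cite{BR}. Arzhantsev, Bragin and Zaitseva~\cite{ABZ} classified commutative algebraic monoids on affine spaces of dimension at most three. They also showed that in any dimension such a monoid is the product of a vector group and a monoid with zero. These results depend on the Noetherian property and on the fact that the boundary of an orbit consists of orbits of smaller dimension. Neither is available for continuous operations.

The study of continuous monoid structures on manifolds began in the 1950s. Wallace showed that a monoid on a closed connected manifold is a group; see~\cite{Wa}. Mostert and Shields~\cite{MS} proved that on any manifold the group $G(S)$ of invertible elements is open, and so is a Lie group. The next question is whether the boundary of this group, if non-empty, has to contain an idempotent. Boundaries and their idempotents were investigated on the plane and the half-plane in~\cite{MS,Mo,Ho1}, and on the three-dimensional half-space in~\cite{Ho2,Kn1}. Knowles~\cite{Kn2} and Owen~\cite{Ow} obtained product decompositions near a given idempotent under assumptions on its orbit. We know of no earlier theorem that produces an idempotent for an arbitrary monoid on a manifold of arbitrary dimension.

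\smallskip

In this paper we answer the question in full generality. We then build a structure theory for monoids whose group of invertible elements is dense and has finitely many components. This condition takes the place of irreducibility.

Section~\ref{sec1} contains definitions and two preliminary lemmas. In Section~\ref{sec2} we find a substitute for the algebraic fact on boundaries of orbits: for any continuous action of a Lie group, the limit of a \emph{path} in an orbit lies either in the same orbit or in an orbit of smaller dimension (Proposition~\ref{orbit}). It follows that the limit of a path of invertible elements has a power in a subgroup (Proposition~\ref{power}). In Section~\ref{sec3} we deduce that a monoid on a connected manifold is either a Lie group or has an idempotent in the boundary of $G(S)$ (Theorem~\ref{idem}).

The structure theorem is proved in Section~\ref{sec4}. Under the condition above, the monoid has a completely simple kernel and is homotopy equivalent to a compact Lie subgroup. If it is a contractible manifold, then it is homeomorphic to $\RR^n$ (Theorem~\ref{main}). This extends the Cartan--Iwasawa--Malcev description of the topology of Lie groups to monoids. The proof is an induction that leaves the class of manifolds, so we work with a wider class of spaces from the start.

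Section~\ref{sec5} treats commutative monoids. We show that the decomposition theorem and the theorem on powers from~\cite{ABZ} hold for continuous operations under the same condition (Theorem~\ref{comm}). We conclude with an example and with the questions that remain open.


\section{Topological monoids}
\label{sec1}

All manifolds are assumed to be Hausdorff, second countable and without boundary. We call a space \emph{admissible} if it is connected, locally path connected, locally compact, separable, metrizable and finite-dimensional. Connected manifolds are admissible, and a retract of an admissible space is admissible. A topological monoid is called admissible if its underlying space is.

Let $e$ be an idempotent of a monoid $S$. Then $eSe$ is a monoid with unit $e$, and $x\mapsto exe$ is a retraction of $S$ onto it. In particular, $eSe$ is admissible whenever $S$ is. We say that an element of $S$ is \emph{group-like} if it belongs to $G(eSe)$ for some idempotent $e$ or, equivalently, lies in a subgroup of $S$.

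The first case of the next lemma is due to Mostert and Shields~\cite{MS}. In the second case we adapt the argument of Arens~\cite{Ar} on the continuity of inversion in groups of homeomorphisms.

\begin{lemma} \label{open}
Let $S$ be an admissible monoid. Assume that
\begin{enumerate}
\item $S$ is a manifold, or
\item $G(S)$ is dense in $S$.
\end{enumerate}
Then $G(S)$ is open in $S$ and is a Lie group in the induced topology.
\end{lemma}

\begin{proof}
We show that for every neighborhood $B$ of $1$ there is a neighborhood $V$ of $1$ whose elements have inverses in $B$. This implies that $G(S)$ is open and is a topological group. Being locally compact, locally connected and finite-dimensional, it is then a Lie group~\cite[Chapter~IV]{MZ}.

(1) Take a chart with the unit at the origin. We may assume that $B$ is a closed ball of radius $\varepsilon$ centered at the origin. For $x$ close to the unit we have $|xy-y|\le\varepsilon$ for all $y\in B$. By Brouwer's theorem the map $y\mapsto y-xy$ has a fixed point in $B$. This point is a right inverse of $x$. A left inverse is found in the same way, and the two inverses coincide.

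(2) We may assume that $B$ is compact. Its boundary $\partial B$ is compact and does not contain~$1$. Hence there is a connected open neighborhood $V$ of $1$ such that $(V\cdot\partial B)\cap V=\varnothing$. Let $g\in V\cap G(S)$. The connected set $g^{-1}V$ contains $1$ and does not meet $\partial B$. So it lies in $B$, and $g^{-1}\in B$. Any $x\in V$ is a limit of elements $g_j\in V\cap G(S)$, and a limit point of the sequence $g_j^{-1}$ in $B$ is inverse to $x$.
\end{proof}

We denote by $G^0$ the identity component of a Lie group $G$, and by $\fg$ its Lie algebra. The following facts are standard; see~\cite[Chapter~XV]{Hoc}. Every compact subgroup of $G^0$ lies in a maximal compact subgroup $K$. All such subgroups $K$ are connected and conjugate, and $G^0$ is homeomorphic to $K\times\RR^c$. We put
$$
c(G)=\dim G-\dim K.
$$
The next lemma is classical as well. We include a proof for completeness.

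\begin{lemma} \label{dense}
Let $L\to H$ be a homomorphism of connected Lie groups with dense image. Let $\fl\subseteq\fh$ be the image of its differential and $K$ be a maximal compact subgroup of $H$. Then $[\fl,\fl]=[\fh,\fh]$ and $\fl+\fk=\fh$.
\end{lemma}

\begin{proof}
By density, $\fl$ and $[\fl,\fl]$ are invariant under the adjoint action of $H$. The group $L$ acts trivially on $\fl/[\fl,\fl]$, hence so does $H$, and $[\fh,\fl]\subseteq[\fl,\fl]$. Thus $L$ acts trivially on $\fh/[\fl,\fl]$. Again so does $H$, which gives the first equality.

It follows that $\fl+\fk$ is an ideal. The corresponding connected subgroup of the universal cover $\widetilde H$ is normal and therefore closed. Since $\pi_1(K)=\pi_1(H)$, the preimage of $K$ in $\widetilde H$ is connected. So this subgroup contains the kernel of $\widetilde H\to H$. Its image in $H$ is then closed and dense, which gives the second equality.
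\end{proof}


\section{Orbits and accessible elements}
\label{sec2}

The closure of an orbit of a Lie group may contain other orbits of the same dimension, as the irrational flow on a torus shows. We prove that such orbits cannot be reached along connected sets.

We say that a decreasing sequence of non-empty sets converges to a point if every neighborhood of the point contains one of the sets. The stabilizer of a point $x$ is denoted by~$G_x$.

\begin{proposition} \label{orbit}
Let a Lie group $G$ act continuously on a Hausdorff space $X$, and let $x,y\in X$. Let $C_1\supseteq C_2\supseteq\ldots$ be non-empty connected subsets of $G$ such that the sets $C_jx$ converge to $y$. Then $\dim G_y\ge\dim G_x$. If equality holds, then $y=gx$ for some $g\in G$, and the images of the sets $C_j$ in $G/G_x$ converge to $gG_x$.
\end{proposition}

\begin{proof}
Choose $g_j\in C_j$ and put $x_j=g_jx$, so that $x_j\to y$. The subalgebras $\fg_{x_j}$ have dimension $\dim G_x$. Passing to a subsequence, we may assume that they converge in the Grassmannian to a subspace $\fl\subseteq\fg$. Every $\xi\in\fl$ is a limit of elements $\xi_j\in\fg_{x_j}$. The equalities $\exp(t\xi_j)x_j=x_j$ give $\exp(t\xi)y=y$ for all $t\in\RR$. Thus $\fl\subseteq\fg_y$, and the inequality follows.

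Now assume that $\fl=\fg_y$. Choose a complement $\fm$ to $\fg_y$ in $\fg$ and a Euclidean norm on it. For $\xi\in\fm$ take the image of the differential of $\exp|_{\fm}$ at $\xi$, and let $\fm_\xi\subseteq\fg$ be its left translate by $\exp(-\xi)$. We have $\fm_0=\fm$, and transversality is an open condition. So there are $\varepsilon>0$ and $j_0$ such that
\begin{equation} \label{trans}
\fm_\xi+\fg_{x_j}=\fg \quad\text{for all } |\xi|\le\varepsilon,\ j\ge j_0.
\end{equation}
The map $\xi\mapsto\exp(\xi)G_y$ is injective near the origin of $\fm$. Decreasing $\varepsilon$, we may therefore assume that the compact set $\Sigma=\{\exp\xi \mid \xi\in\fm,\ |\xi|=\varepsilon\}$ does not meet $G_y$. Then $y$ has a neighborhood $W$ with
\begin{equation} \label{sphere}
\Sigma W\cap W=\varnothing.
\end{equation}

Fix $j\ge j_0$ such that $C_jx\subseteq W$, and consider the map
$$
\fm\to G/G_x,\quad \xi\mapsto\exp(\xi)g_jG_x.
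$$
Let $\Omega$ and $D$ be the images of the open and of the closed ball of radius $\varepsilon$. The set $D$ is compact. By~\eqref{trans} the map is a submersion on the ball, so $\Omega$ is open.

The orbit map $G/G_x\to X$ sends $D\setminus\Omega$ into $\Sigma x_j$, and this set is disjoint from $W$ by~\eqref{sphere}. Hence the image of $C_j$ in $G/G_x$ does not meet $D\setminus\Omega$. This image is connected and meets $\Omega$, so it is contained in $D$. Finally, the orbit map is continuous and injective, and therefore maps $D$ homeomorphically onto a closed subset of $X$. Both remaining assertions follow.
\end{proof}

For the rest of this section, $S$ is a topological monoid such that $G(S)$ is a Lie group, and $G$ is an open subgroup of $G(S)$. We call an element $a\in S$ \emph{accessible} from $G$ if
$$
a=\lim_{t\to\infty}\gamma(t)
$$
for a continuous path $\gamma\colon[0,\infty)\to G$. Accessible elements form a submonoid $A\subseteq S$ containing $G$. For $x\in S$ let
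$$
l(x)=\dim G-\dim\{g\in G\mid gx=x\},\quad r(x)=\dim G-\dim\{g\in G\mid xg=x\}
$$
be the dimensions of the orbits $Gx$ and $xG$. Both functions are constant on the sets $GxG$. Comparing stabilizers, we see that $l(xy)\le l(x)$ and $r(yx)\le r(x)$ for all $x,y\in S$. Multiplication on the other side is controlled by the following lemma.

\begin{lemma} \label{drop}
Let $a\in A$ and $x\in S$. Then either $l(ax)<l(x)$ or $ax\in Gx$. Similarly, either $r(xa)<r(x)$ or $xa\in xG$. In particular, $l(a)<\dim G$ for all $a\in A\setminus G$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path in $G$ converging to $a$. Apply Proposition~\ref{orbit} to the left action of $G$ on $S$ and to the sets $C_j=\gamma([j,\infty))$. The second assertion is the first one for the opposite monoid. The last one is the case $x=1$.
\end{proof}

As in the algebraic case~\cite[Proposition~9]{ABZ}, we now compare the orbits of successive powers of an element.

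\begin{proposition} \label{power}
Let $n=\dim G$ and $a\in A$. Then there is an idempotent $e\in A$ such that $a^n\in Ge\cap eG$. Moreover, $Ge\cap eG\subseteq G(eSe)$ for every idempotent $e$. In particular, $a^n$ is group-like.
\end{proposition}

\begin{proof}
The sequence $n=l(1),l(a),\ldots,l(a^{n+1})$ cannot be strictly decreasing. By Lemma~\ref{drop}, we have $a^{k+1}\in Ga^k$ for some $k\le n$. Multiplying on the right by powers of $a$, we get $a^{j+1}\in Ga^j$ for all $j\ge n$. In the same way $a^{j+1}\in a^jG$ for all $j\ge n$. So the element $b=a^n$ satisfies
$$
b^2=gb=bh\quad\text{for some } g,h\in G.
$$
Put $e=g^{-1}b$ and $f=bh^{-1}$. Then $eb=b=bf$, whence $ef=g^{-1}bf=e$ and $ef=ebh^{-1}=f$. Thus $e=f$ is an accessible idempotent, and $b=ge=eh$.

Now let $e$ be any idempotent and $b=ge=eh$ with $g,h\in G$. Then $b\in eSe$, and $(eg^{-1}e)b=e=b(eh^{-1}e)$.
\end{proof}


\section{Idempotents in monoids on manifolds}
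\label{sec3}

\begin{theorem} \label{idem}
Let $S$ be a topological monoid on a connected manifold or, more generally, a path connected topological monoid such that $G(S)$ is open and is a Lie group. If $S$ is not a group, then the boundary of $G(S)^0$ in $S$ contains an idempotent.
\end{theorem}

\begin{proof}
By Lemma~\ref{open}, it suffices to treat the general case. Put $G=G(S)^0$ and $n=\dim G$. Join $1$ to a non-invertible element by a path. Since $G$ is open, there is a first point $a$ of this path outside $G$, and $a$ is accessible from $G$. Since $G$ is closed in $G(S)$, the element $a$ is not invertible. Also $n\ge1$, because $G$ is not closed in $S$.

By Proposition~\ref{power}, the orbit $Ga^n$ contains an idempotent. This orbit lies in the closure of $G$ and consists of non-invertible elements.
\end{proof}

\begin{corollary} \label{lie}
A topological monoid on a connected manifold is a Lie group if and only if the unit is its only idempotent. In particular, a commutative topological monoid on $\RR^n$ with only one idempotent is isomorphic to $(\RR^n,+)$.
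\end{corollary}

The last assertion is a continuous counterpart of the description of monoids of rank zero in~\cite[Proposition~1]{ABZ}.

\begin{example}
The additive monoid $[0,\infty)$ has one idempotent and is not a group. So Corollary~\ref{lie} fails for manifolds with boundary. Theorem~\ref{idem} does apply to such a manifold if the unit is an interior point, since the proof of Lemma~\ref{open}\,(1) uses only a chart at the unit. This covers monoids on half-spaces of any dimension whose interior is a group.
\end{example}


\section{Monoids with a dense group of invertible elements}
\label{sec4}

We call an admissible monoid $S$ \emph{quasi-irreducible} if $G(S)$ is dense in $S$ and has finitely many connected components. By Lemma~\ref{open}, the group $G(S)$ is then open and is a Lie group. Examples are irreducible complex algebraic monoids with the classical topology, polynomial monoid structures on $\RR^n$, and the operations
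$$
(x_1,x_2)(y_1,y_2)=\bigl(x_1y_1,\ |x_1|^by_2+|y_1|^bx_2\bigr)
$$
on $\RR^2$ with any real $b>0$.

Recall that a semigroup is completely simple if it has no proper ideals and contains a primitive idempotent. Such semigroups are the Rees matrix semigroups over groups~\cite{CP}.

\begin{theorem} \label{main}
Let $S$ be a quasi-irreducible monoid. Then there is an idempotent $e\in S$ such that $H=eSe$ is a connected Lie group and the following assertions hold.
\begin{enumerate}
\item
The ideal $SeS$ is the kernel of $S$, and it is completely simple.
\item
The inclusion into $S$ of a maximal compact subgroup of $H$ is a homotopy equivalence.
\item
If the group $\pi_1(S)$ is finite, then $H\subseteq G(S)e$, and the map $\pi\colon S\to H$, $x\mapsto exe$, is a locally trivial fibration.
\item
If $S$ is a contractible manifold of dimension $n$, then $S$ is homeomorphic to $\RR^n$.
\end{enumerate}
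\end{theorem}

\begin{example}
There are closed manifolds that are homotopy equivalent to topological groups but not to Lie groups~\cite{St}. By assertion~(2), no manifold of such a homotopy type, in any dimension, carries a quasi-irreducible monoid structure. By assertion~(4), neither does the Whitehead manifold.
\end{example}

\begin{example}
Define $x*y$ on $\RR$ to be $xy$ if $x,y\ge0$, and $\min(x,y)$ otherwise. This is a topological monoid with $G(S)=(0,\infty)$. The ideals $(-\infty,-k]$ have empty intersection, so there is no kernel. Thus density cannot be omitted in Theorem~\ref{main}.
\end{example}

To prove Theorem~\ref{main} we pass repeatedly from $S$ to a monoid $eSe$. The new group of invertible elements is only the closure of a subquotient of the old one. For this reason the induction is on the number $c(G(S))$ and not on the dimension.

In the next two statements $S$ is quasi-irreducible, $G=G(S)$, and $A$ is the monoid of elements accessible from $G$. We need idempotents with the properties
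\begin{equation} \label{good}
e\in A,\qquad e\ne1,\qquad eGe\subseteq Ge\cap eG.
\end{equation}

\begin{lemma} \label{exists}
If $S$ is not a group, then it contains an idempotent satisfying~\eqref{good}.
\end{lemma}

\begin{proof}
The first point outside $G$ of a path from $1$ to a non-invertible element lies in $A\setminus G$. By Lemma~\ref{drop}, the minimum of $l+r$ on $A$ is less than $2\dim G$. If this minimum is attained at $a$, then it is attained at all positive powers of $a$. By Proposition~\ref{power}, it is attained at an idempotent $e\in A$. Clearly, $e\ne 1$.

Let $g\in G$. The elements $eg$, $ge$ and $ege$ are accessible. Applying Lemma~\ref{drop} to the products $(eg)e$ and $e(ge)$, we get $l(ege)\le l(e)$ and $r(ege)\le r(e)$. By minimality both are equalities. The same lemma now gives $ege\in Ge\cap eG$.
\end{proof}

\begin{proposition} \label{step}
Let $e$ be an idempotent satisfying~\eqref{good}. Put
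$$
G'=G(eSe),\qquad P=\{g\in G\mid ge=ege\}.
$$
\begin{enumerate}
\item
The set $P$ is a closed subgroup of $G$, and $\phi(g)=ge$ is a continuous homomorphism $P\to G'$ whose image is dense in $eSe$.
\item
The space $G/P$ is contractible. The group $P$ has finitely many components and contains a maximal compact subgroup of $G^0$.
\item
The monoid $eSe$ is quasi-irreducible, $\phi(P^0)$ is dense in $(G')^0$, and $c(G')<c(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $P$ is closed in $G$ and consists of all $g$ with $ge\in eSe$. For $g,h\in P$ we have $ghe=(ge)(he)$. So $P$ is a submonoid and $\phi$ is multiplicative. By~\eqref{good} and Proposition~\ref{power}, we have $eGe\subseteq G'$. If $g\in P$ and $u\in eSe$ is inverse to $ge$, then $gu=e$. Hence $g^{-1}e=u$ and $g^{-1}\in P$.

By~\eqref{good}, every element of $eGe$ has the form $pe$ with $p\in G$, and then $p\in P$. Thus $\phi(P)=eGe$, and this set is dense in $eSe$.

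\smallskip

(2) Let $Z=\Ker\phi=\{g\in G\mid ge=e\}$, and let $\gamma$ be a path in $G$ converging to $e$. Take $g\in G$ and write $ege=pe$ with $p\in P$. Let $V_1\supseteq V_2\supseteq\ldots$ be a base of connected neighborhoods of $g$ in $G$, and put
$$
C_j=\gamma([j,\infty))\,V_j.
$$
The sets $C_je$ converge to the point $ege=pe$, whose stabilizer is conjugate to $Z$. By Proposition~\ref{orbit}, the images of the sets $C_j$ in $G/Z$ converge to $pZ$. So their images in $G/P$ converge to the base point $P$. This means that the map
$$
[0,\infty]\times G/P\to G/P,\qquad (t,gP)\mapsto\gamma(t)gP,\quad (\infty,gP)\mapsto P,
$$
is continuous. It is a homotopy from a homeomorphism to a constant map. Hence $G/P$ is contractible.

It follows that $P\to G$ is a weak homotopy equivalence. In particular, $P$ has finitely many components. Let $K_P$ be a maximal compact subgroup of $P^0$, and let $K\supseteq K_P$ be a maximal compact subgroup of $G^0$. The inclusion $K_P\to K$ is a weak homotopy equivalence of closed connected manifolds. So their dimensions are equal, and $K=K_P\subseteq P$.

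\smallskip

(3) By~(1) and Lemma~\ref{open}, the group $G'$ is a Lie group, open and dense in $eSe$. By~(2), it is covered by finitely many cosets of the closure of $\phi(P^0)$. So this closure equals $(G')^0$ and has finite index. This proves the first two claims.

Let us show that $Z^0$ is not compact. Taking $g=1$ in the proof of~(2), we see that $\gamma(t)Z\to Z$ in $G/Z$. Using a local section of $G\to G/Z$, we write $\gamma(t)=u(t)z(t)$ for large $t$, where $u(t)\to1$ in $G$ and $z(t)$ is a continuous path in $Z$. Then $z(t)\to e$, and $z(t)$ stays in one coset of $Z^0$. If this coset were compact, it would contain $e$. This is impossible, since $e\ne1$.

Let $K\subseteq P^0$ be as above, and let $K'$ be a maximal compact subgroup of $(G')^0$ containing $\phi(K)$. By Lemma~\ref{dense}, the differential of $\phi$ induces a surjection $\fp\to\fg'/\fk'$. Its kernel contains $\fk$ and the Lie algebra of $Z$. The latter does not lie in $\fk$, because the closed subgroup $Z^0$ is not compact. Therefore
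$$
c(G')<\dim P-\dim K\le c(G).
$$
This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $S_0=S$ and $e_0=1$. If $S_i$ is quasi-irreducible and is not a group, choose an idempotent $e_{i+1}\in S_i$ by Lemma~\ref{exists} and put
$$
S_{i+1}=e_{i+1}S_ie_{i+1}=e_{i+1}Se_{i+1}.
$$
Let $G_i=G(S_i)$. By Proposition~\ref{step}, the monoid $S_{i+1}$ is quasi-irreducible and $c(G_{i+1})<c(G_i)$. So the process stops at an idempotent $e=e_m$ such that $H=eSe$ is a group. It is a connected Lie group by Lemma~\ref{open}.

\smallskip

(1) If $I$ is an ideal of $S$ and $x\in I$, then $exe\in I\cap H$. Hence $e\in I$ and $SeS\subseteq I$. So $SeS$ is the kernel, and as such it has no proper ideals~\cite[Section~2.5]{CP}. The idempotent $e$ is primitive, since it is the only idempotent in $eSe$.

\smallskip

(2) Let $\alpha$ be a path in $S$ from $1$ to $e$. The maps $x\mapsto\alpha(t)x\alpha(t)$ form a homotopy from the identity to the retraction $\pi$. So $H\to S$ is a homotopy equivalence. The inclusion of a maximal compact subgroup into $H$ is one as well.

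\smallskip

(3) We construct closed connected subgroups $L_i\subseteq G_0$ with two properties. First, $\psi_i(g)=ge_i$ is a homomorphism $L_i\to G_i^0$. Second, the image $\fl_i$ of its differential satisfies
\begin{equation} \label{track}
[\fg_i,\fg_i]\subseteq\fl_i,\qquad \fl_i+\fk=\fg_i,
\end{equation}
where $K$ is a maximal compact subgroup of $G_i^0$. The first condition in~\eqref{track} makes $\fl_i$ an ideal, so the second one does not depend on the choice of $K$.

Take $L_0=G_0^0$. Suppose that $L_i$ is constructed, and let $P\subseteq G_i$ and $\phi\colon P\to G_{i+1}$ be given by Proposition~\ref{step}. Let $L_{i+1}$ be the identity component of $\psi_i^{-1}(P)$. Then $\psi_{i+1}=\phi\circ\psi_i$ and $\fl_{i+1}=d\phi(\fl_i\cap\fp)$. We may choose $K$ inside $P$, and then~\eqref{track} gives
$$
[\fp,\fp]\subseteq\fl_i\cap\fp,\qquad (\fl_i\cap\fp)+\fk=\fp.
$$
Let $K'\supseteq\phi(K)$ be a maximal compact subgroup of $G_{i+1}^0$. By Lemma~\ref{dense}, we have $d\phi([\fp,\fp])=[\fg_{i+1},\fg_{i+1}]$ and $d\phi(\fp)+\fk'=\fg_{i+1}$. This yields~\eqref{track} for $i+1$.

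Now put $L=L_m$ and $\psi=\psi_m$, and assume that $\pi_1(S)$ is finite. By~(2), a maximal compact subgroup $K$ of $H$ has finite fundamental group. Hence $\fk=[\fk,\fk]\subseteq\fl_m$, and~\eqref{track} gives $\fl_m=\fh$. So $\psi\colon L\to H$ is surjective, that is, $H=Le$.

For $x\in S$ and $g\in L$ we have $\pi(xg)=\pi(x)\psi(g)$. Let $F=\pi^{-1}(e)$, and let $s\colon U\to L$ be a continuous section of $\psi$ over an open set $U\subseteq H$. Then
\begin{equation} \label{triv}
F\times U\to\pi^{-1}(U),\quad (y,h)\mapsto y\,s(h),
\end{equation}
is a homeomorphism with inverse $x\mapsto\bigl(x\,s(\pi(x))^{-1},\pi(x)\bigr)$.

\smallskip

(4) By~(2), the group $H$ is contractible. We identify it with $\RR^k$ as a space, so that $e$ is the origin. The bundle $\psi$ has a global section $s$ with $s(e)=1$. Thus~\eqref{triv} identifies $S$ with $F\times\RR^k$, and $F$ with $F\times\{0\}$.

We claim that every compact subset of $S$ lies in an open $n$-cell. It suffices to consider sets $C\times B$, where $C\subseteq F$ is compact and $B$ is a closed ball centered at the origin. Let $W\subseteq S$ be an open cell containing $e$. Since $eCe=\{e\}$ and $G(S)$ is dense, there is $g\in G(S)$ with $gCg\subseteq W$. The open cell $g^{-1}Wg^{-1}$ contains $C\times\{0\}$, and so it contains $C\times\varepsilon B$ for some $\varepsilon>0$. Its image under the homeomorphism $(y,v)\mapsto(y,v/\varepsilon)$ is an open cell containing $C\times B$.

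Such a cell can be shrunk to one with compact closure that still contains the given compact set. Hence $S$ is an increasing union of a sequence of open $n$-cells. By Brown's theorem~\cite{Bro}, any such union is homeomorphic to $\RR^n$.
\end{proof}


\section{Commutative monoids}
\label{sec5}

For algebraic monoids on affine spaces the two parts of the next theorem are Proposition~9 and Lemma~2 in~\cite{ABZ}. The first part concerns all elements, accessible or not.

\begin{theorem} \label{comm}
Let $S$ be a commutative quasi-irreducible monoid.
\begin{enumerate}
\item
There is a positive integer $m$ such that $a^m$ is group-like for all $a\in S$.
\item
If $\pi_1(S)$ is finite, for instance if $S$ is a monoid on $\RR^n$, then $S$ is isomorphic to the direct product of a vector group $\RR^k$ and a topological monoid with zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $G=G(S)$ and fix $d\ge\dim S$. We show by induction on $c=c(G)$ that every $a\in S$ has a group-like power with positive exponent at most $2^{dc}$. Powers of a group-like element are group-like, so one can then take $m=(2^{dc})!$. If $c=0$, then $G$ is compact and $S=G$. In general we may assume that $a\notin G$.

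For $x\in S$ let $\rho(x)$ be the least number $q$ such that $x$ lies in the closure of the set $\{b\in A\mid l(b)\le q\}$. Since $G$ is dense, $\rho$ is well defined and $\rho(xy)\le\rho(x)$.

Every path connected neighborhood of $a$ contains a path from an element of $G$ to $a$. The first point of this path outside $G$ lies in $A\setminus G$. So $\rho(a)<\dim G\le d$ by Lemma~\ref{drop}. Hence there is $k\in\{1,2,4,\ldots,2^{d-1}\}$ with
$$
\rho(a^{2k})=\rho(a^k)=:q<\dim G.
$$

Choose a neighborhood $V$ of $a^k$ such that $l\ge q$ on all accessible elements of $V\cdot V$. The element $a^k$ lies in the closure of the set
$$
B=\{b\in A\cap V\mid l(b)\le q\}.
$$
For $b,b'\in B$ we have $l(bb')\ge q$, and Lemma~\ref{drop} gives $bb'\in Gb\cap Gb'$. Thus $B$ lies in a single orbit $Gb$, and $b^2=gb$ for some $g\in G$. The element $e=g^{-1}b$ is an accessible idempotent, and $e\ne1$ because $q<\dim G$. The set $eS$ is closed and contains $B$, so $a^k\in eS$.

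By commutativity, $e$ satisfies~\eqref{good}. Proposition~\ref{step} shows that $eS$ is quasi-irreducible and $c(G(eS))<c$. It remains to apply the inductive hypothesis to $a^k\in eS$.

\smallskip

(2) We use the notation from the proof of Theorem~\ref{main}. The commutative connected Lie group $H$ has finite fundamental group, so it is a vector group $\RR^k$. Since $L$ is commutative, a linear section of $d\psi$ exponentiates to a homomorphism $s\colon H\to L$ that is a section of $\psi$. The fiber $F=\{x\in S\mid ex=e\}$ is a submonoid with zero $e$, and~\eqref{triv} is an isomorphism of topological monoids $F\times H\to S$.
\end{proof}

The first part gives the following extension of~\cite[Corollary~1]{ABZ}.

\begin{corollary}
Let $S$ be a commutative quasi-irreducible monoid with zero whose only idempotents are $0$ and $1$. Then all non-invertible elements of $S$ are nilpotent.
\end{corollary}

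Our last example shows that finiteness of the number of components is needed in Theorem~\ref{main}\,(3) and in Theorem~\ref{comm}\,(2), even on the plane.

\begin{example}
Consider $\Gamma=\ZZ+\ZZ\sqrt2\subset\RR$ as a discrete group. Following Denjoy's construction, replace each point $\gamma\in\Gamma$ of the line by a closed interval $I_\gamma$, with finite total length. We obtain a new line $X$ and a collapsing map $p\colon X\to\RR$. Identify the interior of $I_\gamma$ with $\{\gamma\}\times\RR$ by an increasing homeomorphism. Then the group $D=\Gamma\times\RR$ is open and dense in $X$, and its translations extend to a continuous action on $X$.

Let $S$ be obtained from $X\times\RR$ by collapsing each segment $I_\gamma\times\{0\}$ to a point. By Moore's theorem~\cite[Section~25]{Da}, the space $S$ is homeomorphic to $\RR^2$. The map $p$ identifies the image $H$ of $X\times\{0\}$ with $\RR$. Put $w(g)=1+|g|$, where $|g|$ is the Euclidean norm on $D\cong\ZZ^2\times\RR$. For $g,g'\in D$ and $x,x'\in X\setminus D$ define a commutative operation by
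$$
\begin{aligned}
(g,t)(g',t')&=\Bigl(g+g',\ \frac{w(g+g')}{w(g)w(g')}\,tt'\Bigr),\\
(g,t)(x,t')&=\Bigl(g+x,\ \frac{tt'}{w(g)}\Bigr),\\
(x,t)(x',t')&=p(x)+p(x')\in H.
\end{aligned}
$$
The fraction in the first line is at most $1$. It tends to $1/w(g)$ as $g'$ goes to infinity in $D$, locally uniformly in $g$, and it tends to $0$ when both $g$ and $g'$ go to infinity. So the operation is continuous. It is associative, because on the dense subset $D\times(\RR\setminus\{0\})$ it is a group law isomorphic to that of $D\times\RR^\times$.

The kernel of $S$ is the group $H\cong\RR$. If $e$ is its unit, then $G(S)e=\Gamma$ is a proper dense subgroup of $H$. In a product of a vector group and a monoid with zero the kernel is a single orbit, so $S$ is not such a product.
\end{example}

\begin{remark}
Two questions are left open. We do not know whether assertions~(1) and~(2) of Theorem~\ref{main} hold for monoids on manifolds when $G(S)$ is dense but has infinitely many components. Nor do we know whether Theorem~\ref{comm}\,(1) holds without commutativity; in that case Proposition~\ref{power} gives it only for accessible elements.
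\end{remark}


\end{document}
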